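\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mse}{\mathtt{mse}}
\allowdisplaybreaks

\begin{document}

\title{Sample, Quantize and Remember:\\Timely Estimation From All Received Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Ornstein-Uhlenbeck process is tracked from quantized samples that are sent with {\it infinite incremental redundancy} (IIR) or {\it fixed redundancy} (FR) codes. Arafa, Banawan, Seddik and Poor found the optimal sampling times when each sample is quantized on its own and the receiver keeps only the latest one. Both restrictions are removed here. The minimum mean square error (MMSE) then depends on the whole sampling history and is no longer a function of the {\it age-of-information} (AoI).

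For a class of systems that includes Kalman filtering and predictive quantization, we show that a {\it threshold on the current MMSE} is optimal under any joint law of delays and decoding failures. For FR, {\it just-in-time} sampling is optimal for every increasing penalty. For IIR, the corresponding statement about thresholds is false. We then drop the rate-distortion model of the quantizer. The optimal value under predictive quantization is a lower bound for all causal quantizers and estimators, and scalar quantizers meet it with two extra bits. In the limit of many components it is exact, even if sampling on a clock may depend on the signal. Finally, zero-wait FR is exactly optimal for true $\ell$-bit quantizers whenever $4^\ell p_0\geq26$, where $p_0$ is the probability of successful decoding.
\end{abstract}

\section{Introduction}

Much of the theory of timely estimation rests on one fact: an exact sample of a Markov process makes all earlier samples useless. Under signal-independent sampling, the minimum mean square error (MMSE) is then a function of the {\it age-of-information} (AoI), the age of the newest delivered sample. Quantization destroys this property. Old samples help the receiver to remove quantization noise, and the transmitter can spend its bits on what the receiver does not yet know. This work determines how to sample an Ornstein-Uhlenbeck (OU) process when such {\it memory} is used.

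Two bodies of work bear on the question. The first optimizes sampling under random delays. The benefit of waiting was studied in \cite{sun-wait}, and threshold policies were derived for general age-penalties in \cite{sun-cyr} and for the OU process in \cite{ornee}. Later results allow losses and two-way delays \cite{pan}, and preemption \cite{li}. In all of them, a delivery erases the effect of the past. Noisy OU samples are considered in \cite{ornee-noisy}, which gives bounds and leaves the optimal sampler open. Memory across correlated Wiener processes is studied in \cite{fusion}.

The second body of work uses memory, but does not optimize waiting against random delays. Sequential coding of periodically sampled Gauss-Markov sources is treated in \cite{tatikonda,khina,jinan}, and sampling of the Wiener process under a bit-rate constraint in \cite{guo}. Thresholds on the Kalman variance are known to be optimal when observations are costly and instantaneous \cite{leny,dance}.

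The closest work is that of Arafa, Banawan, Seddik and Poor \cite{arafa}. They send quantized samples using infinite incremental redundancy (IIR) or fixed redundancy (FR). Their Theorems~1 and~2 show that an AoI threshold is optimal for IIR and that zero-wait is optimal for FR. Their quantizer is memoryless and is modeled by the rate-distortion function, and their estimator uses only the latest sample. They ask for the optimal estimator, or for a proof that the latest sample is nearly enough \cite[Section~II-C]{arafa}.

With memory, the problem no longer reduces to a single epoch, since waiting now changes the value of every later sample. Our contributions are the following:
\begin{itemize}
\item Proving that an MMSE threshold is optimal among all causal signal-independent policies, for any joint law of delays and losses (Theorem~\ref{thm_iir}). Unlike in the memoryless case, this cannot be extended to all increasing penalties (Proposition~\ref{prop_counter}).
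\item Extending the optimality of zero-wait FR to systems with memory, for {\it every} nondecreasing penalty (Theorem~\ref{thm_fr}).
\item Bounding the performance of arbitrary causal quantizers and estimators. The bound is tight to within two bits in every dimension, and exactly in the limit of large dimension (Theorem~\ref{thm_general}).
\item Proving that zero-wait FR is exactly optimal for true quantizers, including scalar ones, when $4^\ell p_0\geq26$ (Theorem~\ref{thm_exact}).
\item Showing that the latest sample is not nearly enough: the loss is an unbounded factor for slowly varying processes (Section~\ref{sec_compare}).
\end{itemize}

\section{System Model}

\subsection{Quantization and Coding of the OU Process}

The source obeys $\mathrm{d}X_t=-\theta X_t\dd t+\sigma\dd B_t$ with $X_0=0$, where $B$ is a Wiener process. We choose units in which $2\theta=\sigma=1$. To use a formula in the original units, multiply the durations in it by $2\theta$ and the resulting error by $\sigma^2/2\theta$. Without new information, an MMSE of $m$ becomes
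\begin{align}
\phi_t(m)\triangleq1-(1-m)e^{-t}
\end{align}
after $t$ time units.

Each sample is mapped to an $\ell$-bit message, and we set $\rho\triangleq4^{-\ell}$. A decoded message lowers the MMSE of its sample from $m$ to $F(m)$. We call the {\it update map} $F\in C^3[0,1]$ {\it admissible} if
\begin{align} \label{eq_admissible}
F(0)=0,\qquad F(m)<m\ \text{ for }m>0,\qquad F'\geq0,\quad F''\leq0,\quad F'''\geq0.
\end{align}
These conditions imply $F'\leq1$. The rate-distortion model gives three admissible examples.
\begin{itemize}
\item {\it Memoryless quantizer, optimal estimator.} The Gaussian test channel with distortion $\rho$ amounts to adding independent Gaussian noise of variance $\nu=\rho/(1-\rho)$. The optimal estimator is the Kalman filter, and $F(m)=\nu m/(\nu+m)$.
\item {\it Predictive quantizer.} The transmitter quantizes the receiver's prediction error, and $F(m)=\rho m$.
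\item {\it No memory.} Here $F\equiv0$. The MMSE of \cite{arafa} equals $\rho+(1-\rho)m(t)$, with $m(t)$ computed below from this map, so the optimal samplers coincide.
\end{itemize}
Section~\ref{sec_general} treats actual quantizers without any such model.

\subsection{Communication Channel}

Attempt $i$ starts with a sample at time $S_i$ and ends, with feedback, at $D_i=S_i+Y_i$. Its message is decoded if $A_i=1$ and erased if $A_i=0$. We set $D_0=0$ and require $S_{i+1}\geq D_i$. The pairs $(Y_i,A_i)$ are i.i.d.\ copies of $(Y,A)$, independent of the source, with
\begin{align}
Y\geq\bar n>0,\qquad \E[Y]<\infty,\qquad \Pp(A=1)>0.
\end{align}
We write $\alpha\triangleq\E[e^{-Y}]$.

In \cite{arafa}, $\bar n=nT_b+\beta$, where $n$ is the codeword length, $T_b$ is the bit duration and $\beta$ is the processing time. Under IIR, plain or enhanced, redundancy is added until decoding succeeds, so $A\equiv1$ and $Y$ is random. Under FR, $Y\equiv\bar n$ and $\Pp(A=1)=p_0$. Since $Y$ and $A$ may be dependent, truncated IIR and random processing times are covered as well.

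A {\it causal policy} chooses each waiting time $W_{i+1}=S_{i+1}-D_i\in[0,\infty)$ as a function of $(Y_j,A_j)_{j\leq i}$ and of a random seed that is independent of the source and the channel.

\subsection{MMSE Estimation and Effective Age}

Let $F_1=F$ and let $F_0$ be the identity. The MMSE starts from $m(0)=0$ and satisfies
\begin{align} \label{eq_recursion}
m(D_i)=\phi_{Y_i}\big(F_{A_i}(m(S_i))\big),\qquad m(t)=\phi_{t-D_i}(m(D_i)),\quad D_i\leq t<D_{i+1}.
\end{align}
Define the {\it effective age} $x(t)\triangleq-\ln(1-m(t))$. It grows at unit rate, and a successful attempt resets it to $\psi(x(S_i))+Y_i$, where
\begin{align}
\psi(x)\triangleq-\ln\big(1-F(1-e^{-x})\big),\qquad \psi'(x)=r(1-e^{-x}),\qquad r(m)\triangleq\frac{(1-m)F'(m)}{1-F(m)}.
\end{align}
For $F\equiv0$, the effective age is the AoI. Both $F'$ and $(1-m)/(1-F(m))$ are nonincreasing, the latter because $(1-m)F'\leq1-F$. Hence $r$ is nonincreasing, and
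\begin{align} \label{eq_psi}
\psi\text{ is concave and nondecreasing},\qquad\psi(0)=0,\qquad\psi(x)<x\ \text{ for }x>0.
\end{align}

\section{Optimal Sampling Policies: Systems With Memory}

For a nondecreasing penalty $g:[0,\infty)\to[0,\infty)$, we seek the causal policy that minimizes
\begin{align} \label{eq_objective}
\limsup_{T\to\infty}\frac1T\,\E\left[\int_0^Tg(x(t))\dd t\right].
\end{align}
The choice $g(x)=1-e^{-x}$ gives the long-term average MMSE.

\subsection{The IIR Scheme}

We solve the MMSE problem for a general pair $(Y,A)$, of which IIR is a special case. Let $Z(m)\triangleq\phi_Y(F_A(m))$ be the MMSE at the end of an attempt that starts at level $m$. Let $R(m)$ equal $r(m)$ if $A=1$ and $1$ otherwise. Denote by $\mathcal C$ the set of convex nondecreasing functions $f$ on $[0,1]$ with $m\leq f(m)\leq1$. For $\lambda\in[0,1)$, define
\begin{align}
\cT f(m)&\triangleq1-\alpha(1-m)+\E\big[R(m)\big(f(Z(m))-Z(m)\big)\big],\\
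\cT_\lambda f(m)&\triangleq\max\Big\{\lambda,\ \min_{m\leq s\leq1}\cT f(s)\Big\}.
\end{align}
The function $f$ stands for the marginal cost of postponing a sample, including the effect on all later epochs. The cost itself need not be convex in the waiting time. The key fact is that the {\it marginal} cost is convex in the MMSE.

\begin{lemma} \label{lem_convex}
Let $F$ be admissible. For $f\in\mathcal C$, the function $\cT f$ is continuous and convex, and $1-\alpha(1-m)\leq\cT f(m)\leq1$. The map $\cT_\lambda$ is a contraction of $\mathcal C$ with modulus $\alpha$ in the complete metric $\|f-\tilde f\|=\sup_{m<1}|f(m)-\tilde f(m)|/(1-m)$.
\end{lemma}

Let $f_\lambda$ be the fixed point of $\cT_\lambda$. The role of the auxiliary function of \cite{arafa} is played by
\begin{align}
p(\lambda)\triangleq(1-\lambda)\E[Y]-\E\left[\int_{Z(1)}^1\frac{f_\lambda(s)-s}{1-s}\dd s\right].
\end{align}
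Appendix~\ref{apx_iir} proves the lemma and the following theorem.

\begin{theorem} \label{thm_iir}
Let $F$ be admissible. Then $p$ is continuous and strictly decreasing, and has a root $\lambda^*\in(0,1)$. The least long-term average MMSE over all causal policies is $\lambda^*$. It is attained by
\begin{align} \label{eq_policy}
W_{i+1}=\left[\ln\frac{1-m(D_i)}{1-b^*}\right]^+,\qquad b^*\triangleq\max\{m:f_{\lambda^*}(m)=\lambda^*\}.
\end{align}
\end{theorem}

Thus a sample is taken as soon as the channel is free and the MMSE is at least $b^*$. One number summarizes the history, and $b^*$ is found by iterating a contraction and bisecting on $\lambda$. For $F\equiv0$ and $A\equiv1$ we get $1-b^*=(1-\lambda^*)/\alpha$, which is the IIR policy of \cite{arafa}. With the Kalman map, the theorem solves the signal-independent version of the problem left open in \cite{ornee-noisy}, for Gaussian noise and $\theta>0$.

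For predictive quantization, the value of waiting can be decided in closed form; see Appendix~\ref{apx_cor}.

\begin{corollary} \label{cor_zw}
Let $F(m)=\rho m$, and let $y_0$ be the essential infimum of $Y$ given $A=1$. The zero-wait policy achieves
\begin{align} \label{eq_zw}
\lambda_0=1-\frac{1-\alpha}{\E[Y]}\cdot\frac{\alpha-\E[\rho^Ae^{-Y}]}{1-\E[\rho^Ae^{-Y}]},
\end{align}
and it is optimal if and only if
\begin{align} \label{eq_zw_condition}
\frac{1-\rho}{e^{y_0}-\rho}\leq\frac{1-\alpha}{\E[Y]}.
\end{align}
\end{corollary}

The left side of (\ref{eq_zw_condition}) decreases in $\rho$. Coarser quantization therefore enlarges the set of channels on which waiting is useless.

Without memory, thresholds are optimal for every increasing penalty \cite{sun-cyr,arafa}. Appendix~\ref{apx_counter} shows that an arbitrarily small amount of memory can break this.

\begin{proposition} \label{prop_counter}
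Let $\tau=\ln(10/9)$, $A\equiv1$ and $g(x)=\mathbf 1\{x>5\tau\}$, and let $Y$ be uniform on $\{\tau,3\tau,10\tau\}$. For $F(m)=\rho m$ with $\rho>0$ sufficiently small, no threshold policy minimizes (\ref{eq_objective}).
\end{proposition}

\subsection{The FR Scheme}

For FR, no restriction on the penalty is needed. We also allow pipelining, by requiring only that $S_{i+1}-S_i\geq K$. Plain FR has $K=\bar n$, and the enhanced FR scheme of \cite{arafa} has $K=\max\{nT_b,\beta\}$. In both cases
\begin{align} \label{eq_xi}
x(t+\bar n)=\xi(t)+\bar n,
\end{align}
where $\xi$ starts at $0$, grows at unit rate, and jumps from $\xi$ to $\psi(\xi)$ at each $S_i$ with $A_i=1$. Appendix~\ref{apx_fr} proves the next result.

\begin{theorem} \label{thm_fr}
For every $\psi$ satisfying (\ref{eq_psi}) and every nondecreasing $g$, the just-in-time policy $S_i=(i-1)K$ minimizes (\ref{eq_objective}). This holds even among policies that learn $A_i$ immediately after time $S_i$.
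\end{theorem}

The case $\psi\equiv0$ gives the zero-wait optimality of \cite[Theorem~2]{arafa}. The Kalman filter needs no feedback, so the theorem applies to it under both plain and enhanced FR. A predictive quantizer must know $A_i$ by time $S_{i+1}$, which is the case under plain FR only.

\section{General Transmission Schemes} \label{sec_general}

We now drop the update map. Let $X_t\in\mathbb R^d$ have independent OU components, and let each message take at most $2^{\ell d}$ values. The source of \cite{arafa} has $d=1$, while its rate-distortion model corresponds to $d\to\infty$. The law of $(Y,A)$ is held fixed as $d$ and $\ell$ vary.

A {\it scheme} consists of a causal policy, a quantizer and an estimator. Message $i$ may be any function of the path $(X_t)_{t\leq S_i}$, the past feedback and the seed. The estimate $\hat X_t$ may use the seed and all sampling times, outcomes and decoded messages up to time $t$. The {\it error} of a scheme is
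\begin{align}
\limsup_{T\to\infty}\frac1{dT}\,\E\left[\int_0^T|X_t-\hat X_t|^2\dd t\right],
\end{align}
and $\mse_d(\ell)$ is its infimum over all schemes. In a {\it signal-dependent} scheme, the $S_i$ are stopping times that may also depend on the observed path of $X$.

Let $\Lambda(\rho)$ be the value $\lambda^*$ of Theorem~\ref{thm_iir} for $F(m)=\rho m$. The next theorem is proved in Appendix~\ref{apx_general}.

\begin{theorem} \label{thm_general}
Let $c_0\triangleq54\pi/e^3<8.45$.
\begin{enumerate}
\item[(a)] $\mse_d(\ell)\geq\Lambda(4^{-\ell})$ for every $d$, and $\mse_d(\ell)\to\Lambda(4^{-\ell})$ as $d\to\infty$.
\item[(b)] $\mse_d(\ell)\leq\Lambda(c_04^{-\ell})$ for every $d$ and every $\ell\geq2$.
\item[(c)] The error $\mathcal E$ of any signal-dependent scheme whose sampling times are multiples of $\delta>0$ satisfies
\begin{align}
\sqrt{\mathcal E}\geq\sqrt{\Lambda(4^{-\ell})}-\sqrt{\frac{8\ln(2+\bar n/\delta)}{\bar n\,d}}.
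\end{align}
\end{enumerate}
\end{theorem}

Since $c_0<16$ and $\Lambda$ is nondecreasing, $\mse_1(\ell+2)\leq\Lambda(4^{-\ell})\leq\mse_1(\ell)$. Timing can carry useful information about a scalar source \cite{guo}. Part (c) shows that this advantage vanishes as $d\to\infty$, unless the clock is exponentially fine. For fixed sampling times, the distortion recursion behind part (a) is due to \cite{tatikonda,khina}; the new ingredient in (a) is the optimization of those times.

We do not know the value of $\mse_1(\ell)$. For FR, we can nevertheless identify the optimal sampler. Let $\mse^{\rm zw}_d(\ell)$ be the infimum of the error over schemes that never wait, and let $M$ be geometric on $\{1,2,\dots\}$ with parameter $p_0$. Appendix~\ref{apx_exact} proves the following.

\begin{theorem} \label{thm_exact}
For plain FR and all $d$ and $\ell$,
\begin{align} \label{eq_exact}
\mse_d(\ell)\geq\min\left\{\mse^{\rm zw}_d(\ell),\ 1-\E\big[e^{-(M+1)\bar n}\big]\right\}.
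\end{align}
If $4^\ell p_0\geq26$, then $\mse_d(\ell)=\mse_d^{\rm zw}(\ell)$ for every $d$ and every $\bar n$.
\end{theorem}

\section{Performance Evaluations and Comparisons} \label{sec_compare}

For plain FR, set $\tilde p\triangleq(1-\rho)p_0$. Theorem~\ref{thm_fr} and (\ref{eq_zw}) give
\begin{align} \label{eq_fr_value}
\Lambda(\rho)=1-\frac{\tilde p\,e^{-\bar n}}{\bar n}\cdot\frac{1-e^{-\bar n}}{1-(1-\tilde p)e^{-\bar n}}.
\end{align}
The scheme of \cite{arafa} achieves the same expression with $p_0$ in place of $\tilde p$ in the last denominator, which is strictly larger.

\subsection{Memory vs.\ No Memory: Effect of $\theta$}

Consider the Kalman filter under zero-wait FR. Since $m-F(m)\geq(1-\rho)m^2$,
\begin{align}
\E[m(S_{i+1})]\leq\E[m(S_i)]-\tilde p\,\E[m(S_i)^2]+\bar n.
\end{align}
Summing over $i$ and applying the Cauchy-Schwarz inequality bounds the average MMSE by $\sqrt{\bar n/\tilde p}+\bar n/2$.

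Now return to the original units, fix the code, and let $\theta\to0$. The latest-sample estimator has error at least $\rho\sigma^2/2\theta$. The Kalman filter, fed the {\it same} messages, has error $O(\theta^{-1/2})$. The latest sample alone is therefore not within any constant factor of optimal, which answers the question of \cite{arafa}.

With predictive quantization, the error tends to the finite limit $\sigma^2\bar n(1/\tilde p+1/2)$. By Theorem~\ref{thm_general}(b), it also stays bounded for true scalar quantizers with $\ell\geq2$. Retuning $(\ell,n)$ in \cite{arafa} does not close this gap. The error there is at least $\frac{\sigma^2}{2\theta}\max\{4^{-\ell},1-e^{-2\theta\ell T_b}\}$, whose minimum over $\ell$ diverges as $\theta\to0$.

\subsection{A Numerical Example}

Take the parameters of \cite[Section~V]{arafa}: $\sigma=1$, $\theta=0.01$, $T_b=0.05$, $\beta=0.15$ and crossover probability $0.1$, with the same formula for $p_0$. The optimal pair reported there is $(\ell,n)=(5,7)$, for which $p_0\approx0.850$ and enhanced FR gives an MMSE of about $0.779$. With $(\ell,n)=(2,4)$ we have $p_0\approx0.948$, and (\ref{eq_fr_value}) gives about $0.565$ without any pipelining. Both values use the rate-distortion model.

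\section{Conclusions and Extensions}

Threshold sampling for IIR and just-in-time sampling for FR remain MMSE-optimal when the quantizer and the estimator use the past, provided that the AoI is replaced by the effective age. The FR result holds for all increasing penalties, whereas the IIR result does not. In the limit of many components, predictive quantization with these policies is optimal among all causal schemes.

Several questions remain open. In a fixed dimension, the optimal error is determined here only to within two bits, and the best signal-dependent scheme is not identified. We do not know whether Theorem~\ref{thm_exact} needs the condition $4^\ell p_0\geq26$. The best quantizer for enhanced FR, where acknowledgments arrive one message late, is also not determined; see \cite{khina} for achievable schemes.

\appendix

\subsection{Proofs of Lemma~\ref{lem_convex} and Theorem~\ref{thm_iir}} \label{apx_iir}

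The definitions give
\begin{align} \label{eq_identity}
R(m)(1-Z(m))=(1-m)Z'(m),\qquad0\leq Z'(m)\leq e^{-Y}.
\end{align}

\subsubsection{Proof of the lemma}
Members of $\mathcal C$ are continuous, and hence so is $\cT f$. The bounds on $\cT f$ follow from $0\leq f(Z)-Z\leq1-Z$ and (\ref{eq_identity}).

Fix $Y=y$ and let $k(z)=f(\phi_y(z))-\phi_y(z)$. This function is convex and nonnegative, with $k(1)=0$. The term inside the expectation in $\cT f$ is $k(m)$ if $A=0$, and $r(m)k(F(m))$ if $A=1$. We must show that the latter is convex.

Bernstein approximation preserves the stated properties of $k$, so we may assume that $k$ is smooth. Then $k'\leq0$ and $k(z)\leq(1-z)|k'(z)|$. Put $\Delta=-2r'F'-rF''\geq0$. With $k$ and its derivatives evaluated at $F(m)$,
\begin{align}
(r\cdot k\circ F)''=r''k+\Delta|k'|+r(F')^2k''\geq r''k+\Delta|k'|.
\end{align}
This is nonnegative where $r''\geq0$. Where $r''<0$, it is at least
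\begin{align}
\big(r''(1-F)+\Delta\big)|k'|=\big(r(1-F)\big)''|k'|=\big((1-m)F'''-2F''\big)|k'|\geq0.
\end{align}
Thus $\cT f$ is convex. Its minimum over $[m,1]$ is convex and nondecreasing in $m$, so $\cT_\lambda f\in\mathcal C$.

Finally, (\ref{eq_identity}) gives $|\cT f(s)-\cT\tilde f(s)|\leq\alpha(1-s)\|f-\tilde f\|$. Taking the minimum over $s\geq m$ and then the maximum with $\lambda$ leaves a difference of at most $\alpha(1-m)\|f-\tilde f\|$.

\subsubsection{The root}
The map $\cT_\lambda$ preserves order and is nondecreasing in $\lambda$. Hence $f_\lambda$ is nondecreasing in $\lambda$, and $p$ is strictly decreasing. For $\lambda<\lambda'<1$, the difference $\cT_{\lambda'}f-\cT_\lambda f$ is at most $\lambda'-\lambda$ and vanishes on $[\lambda',1]$. Therefore $\|f_{\lambda'}-f_\lambda\|\leq(\lambda'-\lambda)/((1-\alpha)(1-\lambda'))$, and $p$ is continuous.

Fix $\lambda$, write $f=f_\lambda$, and define
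\begin{align}
h(m)&=\int_0^m\frac{f(s)-s}{1-s}\dd s\in[0,1],\qquad\Gamma(m)=\int_0^m\frac{s-\lambda}{1-s}\dd s,\\
Q(m)&=\E\left[\int_0^Y(\phi_t(m)-\lambda)\dd t+h(Z(m))\right]\nonumber\\
&=(1-\lambda)\E[Y]-(1-\alpha)(1-m)+\E[h(Z(m))]. \label{eq_Q}
\end{align}
Then $p(\lambda)=Q(1)-h(1)$, and $\Gamma(\phi_w(m))-\Gamma(m)=\int_0^w(\phi_t(m)-\lambda)\dd t$ for $m<1$. On $[0,1)$, set $v=h+\Gamma$ and $J=Q+\Gamma$. By (\ref{eq_identity}),
\begin{align} \label{eq_derivatives}
(1-m)v'=f-\lambda\geq0,\qquad(1-m)J'=\cT f-\lambda.
\end{align}
Since $F(0)=0$ and $v(0)=0$, we also have
\begin{align} \label{eq_J0}
J(0)=\E[v(\phi_Y(0))]\geq0,\qquad p(\lambda)=J(0)+\int_0^1\frac{\cT f(s)-f(s)}{1-s}\dd s.
\end{align}

Suppose that $\lambda<\min\cT f$. Then $\lambda<f\leq\cT f$, so $J(0)>0$ and $p(\lambda)>0$. This case includes $\lambda=0$, because $\cT f\geq1-\alpha$. On the other hand, $f(m)\geq1-\alpha(1-m)$ gives $h'\geq1-\alpha$, so
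\begin{align}
p(\lambda)\leq(1-\lambda)\E[Y]-(1-\alpha)(1-F(1))\E[Ae^{-Y}].
\end{align}
This is negative for $\lambda$ near $1$. Hence the root $\lambda^*$ exists, and it satisfies $\lambda^*\geq\min\cT f_{\lambda^*}$.

\subsubsection{The optimality equation}
Take $\lambda=\lambda^*$. By convexity, $\{\cT f\leq\lambda^*\}$ is a nonempty interval $[b',b]$, and $b<1$ because $\cT f(1)=1$. It follows that $f=\lambda^*$ on $[0,b]$ and $f=\cT f>\lambda^*$ on $(b,1]$. In particular, $b=b^*$.

By (\ref{eq_derivatives}), $v=0$ on $[0,b^*]$, and $J-v=p(\lambda^*)=0$ on $[b^*,1)$. The function $J$ is nondecreasing on $[0,b']$ and nonincreasing on $[b',b^*]$, with $J(0)\geq0=J(b^*)$. Hence $J\geq v$ everywhere.

Since $v$ is nondecreasing, $J(\phi_w(m))\geq v(m)$ for all $w\geq0$, with equality when $\phi_w(m)=\max\{m,b^*\}$. Equivalently,
\begin{align} \label{eq_acoe}
\E\left[\int_0^{w+Y}(\phi_t(m)-\lambda^*)\dd t+h\big(Z(\phi_w(m))\big)\right]\geq h(m),
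\end{align}
with equality for the waiting time in (\ref{eq_policy}).

\subsubsection{Verification}
Fix a causal policy and a horizon $T$. Remove all waiting after time $T$, which does not change $m$ on $[0,T]$. The index $N=\min\{i:D_i\geq T\}$ is a stopping time bounded by $T/\bar n+1$. Summing (\ref{eq_acoe}) over the first $N$ attempts gives
\begin{align} \label{eq_sum}
\E\int_0^{D_N}(m(t)-\lambda^*)\dd t\geq-\E[h(m(D_N))]\geq-1.
\end{align}
Moreover, $D_N-T\leq\max_{i\leq T/\bar n+1}Y_i$, whose mean is $o(T)$ because $\E[Y]<\infty$. Thus
\begin{align} \label{eq_lower}
\E\int_0^Tm(t)\dd t\geq\lambda^*T-o(T).
\end{align}
The policy (\ref{eq_policy}) has bounded waiting times, so it needs no truncation. It attains equality in the first step of (\ref{eq_sum}), and its average MMSE is $\lambda^*$. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor_zw}} \label{apx_cor}

Let $\eta=(1-\alpha)/(1-\E[\rho^Ae^{-Y}])<1$ and $b_0=1-(1-\alpha)/\E[Y]$, so that $\lambda_0=1-(1-\eta)(1-b_0)$. Substituting $h(m)=\eta m$ and $\lambda=\lambda_0$ in (\ref{eq_Q}) gives $Q=h$. While the transmitter waits,
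\begin{align}
m(t)-\lambda_0+\frac{\mathrm d}{\mathrm dt}h(m(t))=(1-\eta)(m(t)-b_0).
\end{align}
Summing over attempts as above shows that every causal policy satisfies
\begin{align} \label{eq_idle}
\E\int_0^Tm(t)\dd t=\lambda_0T+(1-\eta)\E\int_0^T(m(t)-b_0)\mathbf 1\{\text{waiting at }t\}\dd t+o(T).
\end{align}
This proves (\ref{eq_zw}).

Let $m_*$ be the fixed point of $m\mapsto\phi_{y_0}(\rho m)$. Condition (\ref{eq_zw_condition}) says exactly that $m_*\geq b_0$. A trajectory of (\ref{eq_recursion}) started at $m_*$ never falls below $m_*$. With the same attempts, it differs from $m(t)$ by at most $e^{-t}$. Hence $m(t)\geq m_*-e^{-t}$, and (\ref{eq_idle}) shows that zero-wait is optimal if $m_*\geq b_0$.

If $m_*<b_0$, use a threshold $b\in(m_*,b_0)$. Choose $y>y_0$ such that the fixed point of $m\mapsto\phi_y(\rho m)$ is below $b$. Starting from $1$, the iteration $m\mapsto\max\{b,\phi_y(\rho m)\}$ reaches $b$ in some finite number $k$ of steps. So any $k+1$ consecutive successful attempts with $Y_i\leq y$ end at a level of at most $\phi_y(\rho b)<b$. Such runs have positive frequency. The policy therefore waits for a positive fraction of time, always at levels at most $b<b_0$. By (\ref{eq_idle}), it strictly beats zero-wait. \hfill$\blacksquare$

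\subsection{Proof of Proposition~\ref{prop_counter}} \label{apx_counter}

Measure time in units of $\tau$. Then $\psi(x)=\epsilon\chi(x)+O(\epsilon^2)$ uniformly in $x$, where $\epsilon=\rho/\tau$ and $\chi(x)=1-0.9^x$. Let $\pi$ be the policy that samples at effective age $2$ after a delay of $1$, at effective age $4$ after a delay of $3$, and immediately after a delay of $10$.

Under $\pi$ or any threshold policy, $x_i=x(S_i)$ is a bounded iterated random contraction. Long-run averages over $i$ therefore exist, and we denote them by $\langle\cdot\rangle$. The interval $[D_i,D_{i+1})$ has length $L_i=x_{i+1}+Y_{i+1}-Y_i-\psi(x_i)$. Its penalty-free part has length
\begin{align}
L_i'=\big(\min\{5,x_{i+1}+Y_{i+1}\}-Y_i-\psi(x_i)\big)\mathbf 1\{Y_i\neq10\}.
\end{align}
Let $e_i$ be the distance from $x_{i+1}$ to $[2,4]$ if $Y_i\neq10$, and let $e_i=W_{i+1}$ otherwise. Using $\E[\min\{5,x+Y\}]=(x+11-\mathrm{dist}(x,[2,4]))/3$, we find $\E[L_i'-L_i/3]=-\frac49\E[\psi(x_i)]-\frac13\E[e_i]$. The average penalty is thus
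\begin{align} \label{eq_counter}
\frac23+\frac{4\langle\psi(x)\rangle+3\langle e\rangle}{9\langle x-\psi(x)\rangle}.
\end{align}
Under $\pi$ this equals $\frac23+\frac49\gamma\epsilon+o(\epsilon)$, where $\gamma=(\chi(2)+\chi(4)+\chi(10))/16\approx0.074076$.

Suppose that thresholds $b_\epsilon$ on the effective age do at least as well along a sequence $\epsilon\to0$. Then $\langle e\rangle/\langle x\rangle\to0$, so along a subsequence $b_\epsilon\to b\in[2,4]$. With $\bar b=\max\{b,3\}$, expression (\ref{eq_counter}) becomes $\frac23+\frac49\gamma_b\epsilon+o(\epsilon)$, where
\begin{align}
\gamma_b=\frac{\chi(b)+\chi(\bar b)+\chi(10)}{b+\bar b+10}.
\end{align}
The function $\omega(x)=\chi(x)-\gamma x$ is strictly concave, with $\omega(2)\approx0.0418$, $\omega(3)\approx0.0488$ and $\omega(4)\approx0.0476$. Hence $\omega(b)\geq\omega(2)$ with equality only at $b=2$, and $\omega(\bar b)\geq\omega(4)$ with equality only at $b=4$. Since $\omega(2)+\omega(4)+\omega(10)=0$, we get $\gamma_b>\gamma$, a contradiction. \hfill$\blacksquare$

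\subsection{Proof of Theorem~\ref{thm_fr}} \label{apx_fr}

By (\ref{eq_xi}), we may absorb $\bar n$ into $g$ and work with $g(\xi(t))$. Rescale time so that $K=1$. Let $q=1-p_0$, and let $M$ be geometric on $\{1,2,\dots\}$ with parameter $p_0$. By (\ref{eq_psi}), $\psi$ is $1$-Lipschitz. Its right derivative $\psi'$ is nonincreasing, and is at most $\kappa\triangleq\psi(1)<1$ on $[1,\infty)$. Let $y_*$ be the fixed point of $y\mapsto\psi(y+1)$, so that $\psi(y+1)\leq y$ for $y\geq y_*$.

Until the last step, assume that $g$ is bounded and Lipschitz.

\subsubsection{A growth bound}
Define
\begin{align}
G(y)=\E[g(y+M)],\qquad\mathcal Ru(y)=\E\big[\psi'(y+M)\,u(\psi(y+M))\big].
\end{align}
The operator $\mathcal R$ has supremum norm at most $\kappa$. Hence $u\triangleq\sum_{k\geq0}\mathcal R^k(G-g)$ is bounded and nonnegative, and
\begin{align} \label{eq_u}
g+u=G+\mathcal Ru.
\end{align}
Call a nonnegative function $a$ {\it slow} if $a(y)\geq q\,a(y+s)$ for all $y\geq0$ and $s\in[0,1]$. For such $s$,
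\begin{align} \label{eq_G}
G(y)=p_0g(y+1)+qG(y+1)\geq p_0g(y+s)+qG(y+s).
\end{align}
Together with $g(y)\leq g(y+s)$, this shows that $G-g$ is slow. The operator $\mathcal R$ preserves slowness, because $\psi'$ is nonincreasing and $0\leq\psi(y+s+M)-\psi(y+M)\leq1$. Therefore $\mathcal Ru$ is slow. Combining this with (\ref{eq_u}) and (\ref{eq_G}) gives
\begin{align} \label{eq_growth}
g(y)+u(y)\geq g(y+s)+q\,u(y+s),\qquad0\leq s\leq1.
\end{align}

\subsubsection{Waiting does not help}
Let $H(y)=\int_0^yu$, and consider
\begin{align} \label{eq_lambda}
\lambda\triangleq\int_y^{y+1}g+p_0H(\psi(y+1))+qH(y+1)-H(y).
\end{align}
Conditioning on whether $M=1$ in (\ref{eq_u}) gives
\begin{align}
g(y)+u(y)=g(y+1)+p_0\psi'(y+1)u(\psi(y+1))+q\,u(y+1).
\end{align}
So the right side of (\ref{eq_lambda}), which is Lipschitz in $y$, has zero derivative almost everywhere. Thus $\lambda$ is a constant.

For $y\geq y_*$ we have $H(\psi(y+1))\leq H(y)$. Then (\ref{eq_lambda}) and (\ref{eq_growth}) give
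\begin{align}
\lambda\leq\int_y^{y+1}(g+qu)\leq g(y)+u(y).
\end{align}
Consequently, for $y\geq y_*$ and $w\geq0$,
\begin{align}
&\int_y^{y+w+1}(g-\lambda)+p_0H(\psi(y+w+1))+qH(y+w+1)\nonumber\\
&\qquad=H(y)+\int_y^{y+w}(g+u-\lambda)\geq H(y), \label{eq_fr_acoe}
\end{align}
with equality when $w=0$.

\subsubsection{Verification}
First, $u(y)\to0$ as $y\to\infty$. Indeed, $G-g\to0$. If $\psi$ is bounded then $\psi'\to0$, and otherwise (\ref{eq_u}) gives $\limsup u\leq\kappa\limsup u$. Hence $H(y)=o(y)$.

Given a policy, let $\tilde\xi$ have the same sampling times and outcomes as $\xi$, but start from $y_*$ at time $-1$. Its value after every attempt is at least $y_*$. Remove all waiting after time $T$, and sum (\ref{eq_fr_acoe}) up to the first sample taken at or after $T$. This gives
\begin{align}
\E\int_0^Tg(\tilde\xi(t))\dd t\geq\lambda T-o(T),
\end{align}
with equality up to $o(T)$ for the just-in-time policy. Every successful attempt with $i\geq2$ contracts $\tilde\xi-\xi$ by the factor $\kappa$, so this difference tends to zero almost surely. The same conclusions therefore hold for $\xi$.

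\subsubsection{General penalties}
Under just-in-time sampling, $y_i=\xi(S_i)$ is a monotone Markov chain started at $0$, so it is stochastically nondecreasing in $i$. For any nondecreasing $g$, the cost of this policy is therefore $\lambda(g)=\sup_i\E\int_0^1g(y_i+s)\dd s$.

Choose bounded, Lipschitz, nondecreasing functions $0\leq g_k\leq g$ that increase to $g$ at its continuity points. Every policy costs at least $\lambda(g_k)$ for each $k$. By monotone convergence, $\sup_k\lambda(g_k)=\lambda(g)$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm_general}} \label{apx_general}

Here $\mathsf h$ denotes differential entropy in nats, and $m(t)$ is given by (\ref{eq_recursion}) with $F(m)=\rho m$. We condition on the seed and on the entire channel sequence. Let $s_1<s_2<\cdots$ be the sampling times of the decoded messages $U_1,U_2,\dots$, and write $U^i=(U_1,\dots,U_i)$. Except in part (c), these times are now deterministic.

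\subsubsection{Lower bound in (a)}
We use the entropy power argument of \cite{khina}. Let $\mathcal N(X|U)=e^{2\mathsf h(X|U)/d}/(2\pi e)$, which is at most the MMSE per component. Since $U_i$ takes at most $2^{\ell d}$ values,
\begin{align}
\mathcal N(X_{s_i}|U^i)\geq\rho\,\mathcal N(X_{s_i}|U^{i-1}).
\end{align}
The noise after time $s_i$ is independent of $(X_{s_i},U^i)$. The conditional entropy power inequality then gives $\mathcal N(X_t|U^i)\geq\phi_{t-s_i}(\mathcal N(X_{s_i}|U^i))$ for $t\geq s_i$. By induction,
\begin{align} \label{eq_epi}
\E|X_t-\hat X_t|^2\geq d\,m(t).
\end{align}
Averaging over the seed and the channel and applying (\ref{eq_lower}) proves the bound. Note that (\ref{eq_epi}) holds whenever $X$ is driven by a Wiener process of some filtration $(\mathcal F_t)$ and each $U_i$ is $\mathcal F_{s_i}$-measurable.

\subsubsection{Limit in (a)}
For $d\geq9$, a ball of radius $\varrho>1$ in $\mathbb R^d$ can be covered by at most $Cd^{5/2}\varrho^d$ unit balls, where $C$ is an absolute constant \cite{rogers}. Apply this, after scaling, to the centered balls of radii $1,\dots,d$, and add the origin. We obtain a codebook with at most $2^{\ell d}$ points whose distance from $z$ is at most $\gamma_d(|z|+1)$ for $|z|\leq d$, where $\gamma_d\to2^{-\ell}$. For $|z|>d$, the squared distance is at most $|z|^2\leq|z|^4/d^2$.

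Sample according to (\ref{eq_policy}) and quantize the prediction error $V=X_{s_i}-\E[X_{s_i}|U^{i-1}]$, which the transmitter can compute from the feedback. We have $\E|V|^4\leq16\E|X_{s_i}|^4\leq48d^2$. If $\E|V|^2=d\mu$, where $\mu\leq1$, the MMSE per component after decoding is at most
\begin{align}
\gamma_d^2\big(\sqrt\mu+d^{-1/2}\big)^2+48/d\leq\rho\mu+\epsilon_d,
\end{align}
where $\epsilon_d\to0$ does not depend on $\mu$. Between messages, the MMSE follows $\phi_t$ exactly. It therefore never exceeds $m(t)+\epsilon_d/(1-\rho)$.

\subsubsection{Part (b)}
We quantize each component separately, so let $d=1$. Two known facts about a log-concave density $f$ on $\mathbb R$ are needed:
\begin{itemize}
\item $\mathrm{Var}(f)\leq e^{2\mathsf h(f)-2}$ \cite[Theorem~1.1]{melbourne};
\item $s\mapsto\ln\big(s\int f^s\big)$ is concave on $(0,\infty)$ \cite[Theorem~2.9]{fradelizi}.
\end{itemize}
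Jensen's inequality gives $e^{2\mathsf h(f)}\leq(\int f^{1/3})^3$. The concave function above has value $0$ and slope $1-\mathsf h(f)$ at $s=1$. Evaluating its tangent at $s=1/3$ gives $(\int f^{1/3})^3\leq27e^{2\mathsf h(f)-2}$. Since $e^{2\mathsf h(f)}\leq2\pi e\,\mathrm{Var}(f)$, we obtain
\begin{align} \label{eq_logconcave}
\mathrm{Var}(f)\leq e^{-2}\left(\int f^{1/3}\right)^3\leq c_0\mathrm{Var}(f).
\end{align}

Following the classical companding rule \cite{panter}, split $\mathbb R$ into $2^\ell$ intervals $I$ with equal values of $\int_If^{1/3}$. The conditional density on each interval is log-concave. By the first inequality in (\ref{eq_logconcave}), the probability of $I$ times the conditional variance on $I$ is at most $e^{-2}(\int_If^{1/3})^3$. Summing over $I$ and using the second inequality bounds the mean conditional variance by $c_04^{-\ell}\mathrm{Var}(f)$.

Apply this quantizer to the law of $X_{s_i}$ given $U^{i-1}$. This law is a marginal of a Gaussian law restricted to a product of intervals, so it is log-concave by Pr\'ekopa's theorem (log-concavity is used in the same way in \cite{khina-fixed}). Each decoded message thus multiplies the MMSE by at most $c_04^{-\ell}<1$. For any causal policy, the MMSE is then dominated by (\ref{eq_recursion}) with $F(m)=c_04^{-\ell}m$. Theorem~\ref{thm_iir} gives (b).

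\subsubsection{Part (c)}
Fix $T$, and let $\Pi$ be the set of sampling times in $[0,T]$. A half-open interval of length $\bar n$ contains at most one of them. Hence $\Pi$ takes at most $L_T=(2+\bar n/\delta)^{T/\bar n+1}$ values.

For a value $\pi$ of positive probability, let $\Qq=\Pp(\cdot\,|\,\Pi=\pi)$. We use F\"ollmer's theorem \cite{follmer}, as in the proof of the Gaussian transportation inequality in \cite{lehec}. It provides an adapted process $u$ such that $\tilde B_t=B_t-\int_0^tu_s\dd s$ is a $\Qq$-Wiener process in the filtration of $B$, and
\begin{align}
\E_\Qq\int_0^T|u_t|^2\dd t=2D(\Qq\|\Pp)=2\ln\frac1{\Pp(\Pi=\pi)}.
\end{align}
Let $\tilde X$ be the OU process driven by $\tilde B$. Under $\Qq$, the sampling times in $[0,T]$ are deterministic and $\hat X_t$ is a function of the decoded messages. So (\ref{eq_epi}) applies to $\tilde X$, and $\E_\Qq|\tilde X_t-\hat X_t|^2\geq d\,m(t)$ for $t\leq T$.

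Also, $X_t-\tilde X_t=\int_0^te^{-(t-s)/2}u_s\dd s$. Young's convolution inequality gives $\int_0^T|X_t-\tilde X_t|^2\dd t\leq4\int_0^T|u_t|^2\dd t$. Now average over $\pi$, the seed and the channel, and recall that the entropy of $\Pi$ is at most $\ln L_T$. Minkowski's inequality yields
\begin{align}
\left(\E\int_0^T|X_t-\hat X_t|^2\dd t\right)^{1/2}\geq\left(d\,\E\int_0^Tm(t)\dd t\right)^{1/2}-\sqrt{8\ln L_T}.
\end{align}
The proof of (\ref{eq_lower}) requires of the seed only that it be independent of the channel. It therefore applies with the whole path of $X$ included in the seed. Divide by $\sqrt{dT}$ and let $T\to\infty$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm_exact}} \label{apx_exact}

\subsubsection{Reduction to discrete time}
We may start the source from $0$ at time $s_0=-\bar n$. This adds an independent, exponentially decaying term, which does not affect either infimum. Condition on the seed of the sampler. The decoded messages are sampled at times $s_i=s_{i-1}+M_i\bar n+w_i$, where the $M_i$ are i.i.d.\ copies of $M$ and $w_i$ is the total wait in epoch $i$. This wait is a function of $M^i=(M_1,\dots,M_i)$ and is nondecreasing in $M_i$. With $\zeta\triangleq\E[e^{-M\bar n}]$, Chebyshev's association inequality gives
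\begin{align} \label{eq_cheb}
\E[e^{-M_i\bar n}w_i]\leq\zeta\,\E[w_i].
\end{align}

For coefficients $a_i,b_i\in[0,1]$ that are functions of $M^i$, consider the sequence $X_i=a_iX_{i-1}+b_iV_i$, where $X_0=0$ and the $V_i$ are i.i.d.\ standard Gaussian vectors. A {\it code} forms $U_i$ from $(V^i,M^i)$ and a seed. Let $\hat X_i$ be the mean of $X_i$ given $U^i$, the seed and all the $M_j$. The {\it reward} of $k$ messages is
\begin{align} \label{eq_reward}
\frac1d\,\E\sum_{i=1}^k|\hat X_i-a_i\hat X_{i-1}|^2=\frac1d\,\E\left[\sum_{i<k}(1-a_{i+1}^2)|\hat X_i|^2+|\hat X_k|^2\right].
\end{align}
The two sides agree because $a_i\hat X_{i-1}$ is the conditional mean of $X_i$ before message $i$. The right side can only grow if the receiver is given more information. Let $\cH_k(a,b)$ be the supremum of the reward over all codes.

The actual source has coefficients $\tilde a_i^2=e^{-M_i\bar n-w_i}$ and $\tilde b_i^2=1-\tilde a_i^2$. Its path between the times $s_i$ can be generated from the seed. Every scheme therefore yields a code whose receiver is at least as well informed. The conditional mean has squared error $\E|X_t|^2-\E|\hat X_t|^2$, and
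\begin{align} \label{eq_energy}
\int_{s_i+\bar n}^{s_{i+1}+\bar n}\big|e^{-(t-s_i)/2}\hat X_i\big|^2\dd t=e^{-\bar n}(1-\tilde a_{i+1}^2)|\hat X_i|^2.
\end{align}
Conversely, every code can be implemented: at the $j$th attempt of epoch $i$, the transmitter acts as if $M_i=j$.

We will use a {\it restart} property. Suppose that, given the seed and the $M_i$, the messages from step $j$ on depend only on $(V_i)_{i\geq j}$. By independence, the terms $i\geq j$ on the left of (\ref{eq_reward}) are then the same as if $X_{j-1}$ were zero.

\subsubsection{Two comparisons}
First, if $b_i\leq\tilde b_i$ for all $i$, then
\begin{align} \label{eq_compare_b}
\cH_k(\tilde a,\tilde b)\leq\cH_k(\tilde a,b)+\E\sum_{i\leq k}(\tilde b_i^2-b_i^2).
\end{align}
To see this, split each noise term into independent parts with variances $b_i^2$ and $\tilde b_i^2-b_i^2$. Reveal the second parts to the receiver, and write $X_i=X_i'+X_i''$ accordingly. The code becomes a code for $X'$ with a larger seed, and the estimate becomes $\hat X_i'+X_i''$. Given the $M_j$, these two terms are uncorrelated. The contribution of $X''$ to the right side of (\ref{eq_reward}) telescopes to the sum in (\ref{eq_compare_b}).

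Second, if $\tilde a_i\leq a_i$ for all $i$, then
\begin{align} \label{eq_compare_a}
\cH_k(\tilde a,b)\leq\cH_k(a,b).
\end{align}
It suffices to change one index $j$. Fix a code, condition on $M^j$, and let $\Sigma(s)$ be the contribution of the terms $i\geq j$ on the left of (\ref{eq_reward}) when the $j$th coefficient is $sa_j$. Earlier terms do not depend on $s$. The messages are fixed functions of the noise, so each vector in $\Sigma(s)$ is affine in $s$. Hence $\Sigma$ is convex, and $\Sigma(s)\leq\max\{\Sigma(0),\Sigma(1)\}$ on $[0,1]$.

If $\Sigma(1)$ is the larger value, keep the code. Otherwise, from step $j$ on, run it with $V^{j-1}$ replaced by an independent copy drawn from the seed. By the restart property, and because the receiver now knows this copy, the terms $i\geq j$ total at least $\Sigma(0)$ when the coefficient is $a_j$. The choice between the two depends only on $M^j$, so the result is a valid code. This proves (\ref{eq_compare_a}).

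\subsubsection{Proof of (\ref{eq_exact})}
Now let $a_i^2=e^{-M_i\bar n}$ and $b_i^2=1-a_i^2$ be the zero-wait coefficients, and write $\cH_k=\cH_k(a,b)\in[0,k]$. Restarting shows that $\cH_k$ is superadditive. Thus $\cH_k/k$ converges to $\bar\cH\triangleq\sup_k\cH_k/k$. Under zero-wait, messages are decoded at rate $p_0/\bar n$. Concatenating long codes and using (\ref{eq_energy}) gives
\begin{align} \label{eq_zw_upper}
\mse_d^{\rm zw}(\ell)\leq1-e^{-\bar n}p_0\bar\cH/\bar n.
\end{align}

Take any scheme, and remove all waiting after time $T$. The index $N=\min\{i:s_i>T\}$ is a stopping time for $(M_i)$, bounded by $k=\lceil T/\bar n\rceil+2$. Let $\cH^{(N)}$ be the contribution of the first $N$ terms on the left of (\ref{eq_reward}). After step $N$, restart with a nearly optimal zero-wait code of length $k-N$. Since $\tilde b_i^2-b_i^2\leq e^{-M_i\bar n}w_i$, inequalities (\ref{eq_cheb}), (\ref{eq_compare_b}) and (\ref{eq_compare_a}) give
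\begin{align}
\cH^{(N)}+\E[\cH_{k-N}]\leq\cH_k(\tilde a,\tilde b)\leq k\bar\cH+\zeta\,\E\sum_{i\leq N}w_i.
\end{align}
Also, $\E[\cH_{k-N}]\geq(k-\E[N])\bar\cH-o(T)$, uniformly in the sampler's seed. Wald's identity gives
\begin{align}
\frac{\bar n}{p_0}\E[N]+\E\sum_{i\leq N}w_i=\E[s_N]+\bar n\leq T+\bar n+\frac{\bar n}{p_0}.
\end{align}
Hence $\cH^{(N)}\leq\max\{p_0\bar\cH/\bar n,\zeta\}\,T+o(T)$. By (\ref{eq_reward}) and (\ref{eq_energy}), the scheme's error is at least $1-e^{-\bar n}\max\{p_0\bar\cH/\bar n,\zeta\}$. Together with (\ref{eq_zw_upper}), this proves (\ref{eq_exact}).

\subsubsection{The sufficient condition}
Let $4^\ell p_0\geq26$, so that $\kappa\triangleq c_04^{-\ell}\leq p_0/3$. The quantizer of Theorem~\ref{thm_general}(b), used with zero-wait, gives $\mse_d^{\rm zw}(\ell)\leq\Lambda(\kappa)$. It remains to show that $\Lambda(\kappa)\leq1-e^{-\bar n}\zeta$.

Put $z=e^{\bar n}-1$, so that $\zeta=p_0/(z+p_0)$. By (\ref{eq_fr_value}), the required inequality is
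\begin{align}
\frac{\ln(1+z)}z\leq1-\frac{\kappa z}{z+(1-\kappa)p_0}.
\end{align}
The trapezoid bound on $\int_0^z\mathrm ds/(1+s)$ shows that the left side is at most $1-z/(2+2z)$. So it suffices that $2\kappa(1+z)\leq z+(1-\kappa)p_0$. This holds because $2\kappa\leq1$ and $2\kappa\leq2p_0/3\leq(1-\kappa)p_0$. \hfill$\blacksquare$

\end{document}
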